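\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notation}
\newtheorem*{rems}{Remarks}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Jac}{\operatorname{jac}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ga}{{\mathbb G}_a}

\title{Variables among the polynomials of V\'en\'ereau type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}: 14R10, 14R25.\\
\mbox{\hspace{11pt}}{\it Key words}: polynomial ring, variable,
V\'en\'ereau polynomial, algebraic fiber bundle.}

\begin{document}

\begin{abstract}
Let $t=xz+y(yu+z^2)$. The V\'en\'ereau polynomials $v_n=y+x^nt$ are
known to be variables of $\C^{[4]}=\C[x,y,z,u]$ for $n\ge 2$. We prove
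that $v_n+cx$ is a variable for every $n\ge 1$ and every constant
$c\ne 0$, and that $y+x^nt^m$ is a variable over $\C[x]$ for all
$n,m\ge 1$ with $(n,m)\ne(1,1)$.

More generally, we decide which variables of the subring $\C[x,y,t]$
remain variables in $\C^{[4]}$, with two exceptions up to equivalence:
$v_1$ and the example of Bhatwadekar and Dutta. These two remain
undecided. The proof rests on a normal form for a class of plane
bundles over the punctured plane.
\end{abstract}

\maketitle

In \cite{Ve} V\'en\'ereau studied the polynomials
$$v_n=y+x^nt,\qquad\mbox{where}\qquad t=xz+y(yu+z^2),\quad n\ge 1,$$
of the ring $A=\C[x,y,z,u]$. He proved that for $n\ge3$ they are
$x$-variables, that is, variables of $A$ over $\C[x]$. Kaliman and
Zaidenberg \cite{KZ} observed that, away from the origin of the base,
$(x,v_n):\A^4\to\A^2$ is a fiber bundle $\lambda_n$ with a triangular
transition function. They recovered V\'en\'ereau's theorem by
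trivializing $\lambda_n$ for $n\ge 3$.

The case $n=2$ was settled by Lewis \cite{Le}. He also introduced the
{\it polynomials of V\'en\'ereau type} $y+xQ(x,t,\eta)$, with $\eta$ as
in (\ref{weta}) below, and showed that they are $x$-variables when
\begin{equation}\label{lewis}
Q=x^2Q_1(x,t,\eta)+xt\,Q_2(t^2,\eta).
\end{equation}
Blanc and Poloni \cite{BP} obtained the case $n=2$ by the method of
\cite{KZ}. They also trivialized a bundle whose transition function
differs from that of $\lambda_1$ in a single coefficient. It is not
known whether $v_1$ is a variable.\footnote{A positive answer for all
polynomials of V\'en\'ereau type was announced in the preprint
\cite{Du}. The later paper \cite{BP} treats the question as open, and we
make no use of \cite{Du}.} The same goes for the older example
\begin{equation}\label{bd}
y+x\bigl(xz+y(yu+z^2+z)\bigr)
\end{equation}
of Bhatwadekar and Dutta \cite{BD}. All fibers of these two polynomials
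are affine spaces, and both are stable variables (see \cite{BP}). By a
recent example \cite{OA}, these properties do not force a polynomial in
four variables to be a variable.

Each $v_n$ is a variable of the polynomial subring $C=\C[x,y,t]$ of $A$.
In this note we consider {\it all} variables of $C$, tame or not, and ask
which of them are variables of $A$. It turns out that the two classical
examples are the only doubtful ones.

\begin{thm}\label{main}
Let $v=v(x,y,t)$ be a variable of $C$ with $v(0,0,0)=0$.
\begin{enumerate}
\item[(a)] If $v(0,0,t)\ne 0$, then $v$ is not a variable of $A$.
\end{enumerate}
Suppose that $v(0,0,t)=0$, and let $\mu\in\{0,1,2,\dots,\infty\}$ be the
order of vanishing of $\frac{\partial v}{\partial x}(0,0,t)$ at $t=0$.
\begin{enumerate}
\item[(b)] If $\mu\ne1$, then $v$ is a variable of $A$.
\item[(c)] If $\mu=1$, then some automorphism of $A$ sends $v$ to a
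constant multiple of $v_1$ or of $v_1+x^2$.
\end{enumerate}
\end{thm}

Up to an automorphism and a constant factor, $v_1+x^2$ is the polynomial
(\ref{bd}). For $v_n$ with $n\ge2$ one has $\mu=\infty$. The case $\mu=0$
reaches $n=1$ as well: the polynomial
$$v_1+cx=y+cx+x^2z+xyz^2+xy^2u$$
is a variable for every $c\ne0$. Thus, after a linear change of
coordinates on the base, both components of the family $(x,v_1)$ are
variables. We also find that $y+x^nt^m$ is an $x$-variable whenever
$(n,m)\neq(1,1)$; see Corollary \ref{examples}. The latter fact extends
to the polynomials of V\'en\'ereau type as follows.

\begin{thm}\label{type}
Let $v=y+xQ(x,t,\eta)$, where
$$Q\equiv q_0+q_1(\eta)\,t+q_2(\eta)\,x \mod (x,t)^2\,\C[x,t,\eta],
\qquad q_0\in\C,$$
and let $\phi(\eta)=q_2(\eta)+\frac14\eta\, q_1(\eta)^2$. Then some
$\C[x]$-automorphism of $A$ sends $v$ to $y+q_0x+x^2\phi(\eta)$. In
particular, $v$ is an $x$-variable if $\phi$ is constant. This is so for
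every $Q\in(x,t)^2$.
\end{thm}

The last assertion contains (\ref{lewis}). We stress that we do not
decide whether $v_1$ itself is a variable.

Theorem \ref{main} is deduced from a normal form for a class of bundles
which includes all the $\lambda_n$ (Proposition \ref{normal}). We alter
a transition function by means of Hamiltonian flows along a thickened
line of the base. These flows lift to polynomial automorphisms by a
theorem of van den Essen, Maubach and V\'en\'ereau \cite{EMV}. They were
applied to Koras--Russell threefolds in \cite{MJ}, and the substitutions
of \cite{Le, BP} are of a similar nature. The new point is Lemma
\ref{key}. A flow along a given line cannot change the leading
coefficient attached to that line. However, flows along two other lines,
combined through a B\'ezout identity, bring this coefficient to the form
$t^2$.

\begin{nota}\label{n1}
As in \cite{KZ} we let
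\begin{equation}\label{weta}
w=z^2+yu,\qquad t=xz+yw,\qquad \eta=x^2u-2xzw-yw^2,
\end{equation}
so that
\begin{equation}\label{quadric}
y\eta+t^2=x^2w.
\end{equation}
We denote by $I$ the ideal $(x,y)$ of $C$, by $L\subseteq\A^3=\Spec C$
the line which it defines, and by $F\subseteq\A^4$ the plane $x=y=0$.
From (\ref{weta}) and (\ref{quadric}) we get $A_x=C_x[\eta]$,
$A_y=C_y[z]$ and
\begin{equation}\label{f0}
-\frac{z}{y^2}=\frac{\eta}{x^3}+f_0,\qquad\mbox{where}\qquad
f_0=\frac{t^2}{x^3y}-\frac{t}{xy^2}.
\end{equation}
Hence $(x,y,t):\A^4\setminus F\to\A^3\setminus L$ is a principal
$\Ga$-bundle with cocycle $f_0$.
\end{nota}

\begin{nota}\label{n2}
Let $\A^2_*$ be the plane $\Spec R$ with the origin removed, where
$$R=\C[a,b],\quad K_0=R[a^{-1}],\quad K_1=R[b^{-1}],\quad
M=R[a^{-1},b^{-1}].$$
The $R$-module $H=H^1(\A^2_*,\mathcal O)=M/(K_0+K_1)$ has the $\C$-basis
$a^{-i}b^{-j}$, $i,j\ge1$. An element
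$$f=\sum_{i,j\ge1}\frac{f_{ij}(t)}{a^ib^j}\ \in\ H[t]
=H^1(\A^2_*\times\A^1,\mathcal O)$$
defines a principal $\Ga$-bundle over $\A^2_*\times\A^1$. Projecting
further to $\A^2_*$ we obtain a plane bundle $\lambda(f)$, with the
transition function
$$(t,\xi_0)\longmapsto(t,\xi_1)=(t,\,\xi_0+f).$$
We write $f\sim\tilde f$ if $\lambda(f)$ and $\lambda(\tilde f)$ are
isomorphic over $\A^2_*$. Clearly $f\sim cf$ for $c\in\C^*$, and
$f(t)\sim f(t+r)$ for $r\in R$. A prime stands for $d/dt$.

The class of a cocycle is determined by its principal part along $a=0$,
and also by its principal part along $b=0$. So, when one of the two
coordinates is kept and the other is changed, the new coefficients
$f_{ij}$ are found by expanding in powers of the coordinate which is
kept. For instance, let
\begin{equation}\label{standard}
a=x,\qquad b=y+\gamma xt+\varepsilon x^2,\qquad
\gamma,\varepsilon\in\C.
\end{equation}
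Expanding $y^{-1}=(b-\gamma at-\varepsilon a^2)^{-1}$ in (\ref{f0}) we
find that $(a,b):\A^4\setminus F\to\A^2_*$ is the bundle
$\lambda(f^{\gamma,\varepsilon})$, where
\begin{equation}\label{fge}
f^{\gamma,\varepsilon}=\frac{t^2}{a^3b}+\frac{\gamma t^3}{a^2b^2}
+\frac{\gamma^2t^4}{ab^3}+\frac{\varepsilon t^2-t}{ab^2}.
\end{equation}
For $(\gamma,\varepsilon)=(1,0)$ this is the formula for $\lambda_1$ in
\cite[Proposition 2]{KZ}.
\end{nota}

\begin{defi}
We call $f\in H[t]$ {\it admissible} if
$$f=\frac{f_{31}}{a^3b}+\frac{f_{22}}{a^2b^2}+\frac{f_{13}}{ab^3}
+\frac{f_{21}}{a^2b}+\frac{f_{12}}{ab^2}+\frac{f_{11}}{ab},$$
where the polynomials $f_{31},f_{22},f_{13}$ have no common root other
than $0$, and
\begin{gather*}
f_{31}=t^2+O(t^3),\quad f_{22}=\alpha t^3+O(t^4),\quad
f_{13}=\beta t^4+O(t^5),\\
f_{21}=O(t),\quad f_{12}=-t+O(t^2)
\end{gather*}
with $\alpha,\beta\in\C$. We then put $\delta(f)=5\alpha^2-4\beta$.
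\end{defi}

\begin{prop}\label{adm}
Let $C=\C[a,b,s]$, where $(a,b)=I$ and $s\equiv t \bmod I$. Write
$$a\equiv a_1x+a_2y,\qquad b\equiv b_1x+b_2y \mod I^2,\qquad
a_i,b_i\in\C[s],$$
and suppose that
\begin{equation}\label{norm}
a_1(0)=b_2(0)=1,\qquad b_1=\gamma s+O(s^2).
\end{equation}
Then $(a,b):\A^4\setminus F\to\A^2_*$ is isomorphic to $\lambda(f)$ for
an admissible $f\in H[s]$ with $\delta(f)=\gamma^2$.
\end{prop}

\begin{proof}
We work in the $C$-module $H^1(\A^3\setminus L,\mathcal O)=H[s]$. The
submodule killed by $I$ is free of rank one over $C/I$. Each of the
classes $1/(xy)$ and $1/(ab)$ generates it, so $1/(xy)=k/(ab)$ with
$k\in\C^*$. Let $f=f_0/k$. By Notation \ref{n1} our bundle is isomorphic
to $\lambda(f)$. The following relations hold in $H[s]$:
\begin{equation}\label{ann}
yf_0=-\frac{t}{xy},\qquad xf_0=\frac{t^2}{x^2y},\qquad
x^2f_0=\frac{t^2}{xy}.
\end{equation}
Thus $I^3f=0$, and so $f_{ij}=0$ for $i+j>4$.

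For $h\in C$ let $\bar h\in\C[s]$ be the restriction of $h$ to $L$, and
let $\langle h\rangle\in\C[s]$ be the coefficient of $1/(ab)$ in $hf$.
The map $h\mapsto\langle h\rangle$ is $\C[s]$-linear, and
$f_{ij}=\langle a^{i-1}b^{j-1}\rangle$. By (\ref{ann}),
$$\langle yh\rangle=-s\bar h,\qquad \langle x^2h\rangle=s^2\bar h.$$
In particular $\langle h\rangle=O(s^2)$ for $h\in I^2$, and
$$f_{31}=s^2a_1^2,\qquad f_{22}=s^2a_1b_1,\qquad f_{13}=s^2b_1^2.$$
The polynomials $a_1,b_1$ have no common root, because $a,b$ is a basis
of $I/I^2$. Further, $(t-s)^2\in I^2$ kills $1/(x^2y)$. Hence
$xf_0=s(2t-s)/(x^2y)$, and so $\langle x\rangle=O(s)$. Therefore
\begin{align*}
f_{21}&=a_1\langle x\rangle-sa_2+O(s^2)=O(s),\\
f_{12}&=b_1\langle x\rangle-sb_2+O(s^2)=-s+O(s^2).
\end{align*}
So $f$ is admissible, with $\alpha=\gamma$ and $\beta=\gamma^2$.
\end{proof}

To produce isomorphisms between the bundles $\lambda(f)$ we need a
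special case of the lifting theorem of \cite{EMV}. We include its short
proof.

\begin{lem}\label{lift}
Let $\varphi$ be an $R$-endomorphism of $R[t,\theta]$ such that
$\varphi\equiv\mathrm{id}\bmod a$ and $\Jac\varphi\equiv1\bmod a^3$.
Then $\varphi$ is congruent modulo $a^3$ to an $R$-automorphism of
$R[t,\theta]$.
\end{lem}

\begin{proof}
Suppose that $\varphi\equiv(t+a^jp,\,\theta+a^jq)\bmod a^{j+1}$, where
$j\in\{1,2\}$ and $p,q\in\C[b,t,\theta]$. The Jacobian condition gives
$p_t+q_\theta=0$. Hence $(p,q)=(-G_\theta,G_t)$ for some
$G\in\C[b,t,\theta]$. Write $G$ as a sum of terms
$G^i=r_i(b)(t+c_i\theta)^{m_i}$ with $c_i\in\C$. The map
$(t-a^jG^i_\theta,\,\theta+a^jG^i_t)$ is a shear fixing $t+c_i\theta$,
hence an automorphism with Jacobian $1$. The product of these shears
agrees with $\varphi$ modulo $a^{j+1}$. Composing $\varphi$ with the
inverse of this product, we pass from $j$ to $j+1$. Two such steps prove
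the lemma.
\end{proof}

\begin{prop}\label{flow}
Let $f=h/a^3$ with $h\in K_1[t]$. For $G\in R[t,\theta]$ write
$[G]=G(t,h(t))$. Then
\begin{equation}\label{HJ}
f\ \sim\ f+\left(\frac{[G]}{a^2}+\frac{[G_\theta]\,[G]'}{2a}\right)'.
\end{equation}
\end{prop}

\begin{proof}
Put $\theta=-a^3\xi_0=h-a^3\xi_1$. The coordinate rings of the two charts
of $\lambda(f)$ are
$$K_0[t,\xi_0]=K_0[t,\theta]\qquad\mbox{and}\qquad
K_1[t,\xi_1]=K_1[t,\theta][a^{-3}J_h],$$
where $J_h$ is the ideal $(a^3,\theta-h)$ of $K_1[t,\theta]$. Hence an
$R$-automorphism of $R[t,\theta]$ which transforms $J_h$ into
$J_{\tilde h}$ induces compatible isomorphisms of both charts, and so
yields $h/a^3\sim\tilde h/a^3$.

Consider the vector field
$\partial=a(G_t\partial_\theta-G_\theta\partial_t)$. Modulo $a^3$ its flow
$\exp(\tau\partial)$ is polynomial. It is congruent to the identity
modulo $a$, and it has Jacobian $1$ since $\partial$ has divergence zero.
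By Lemma \ref{lift} the map at time $\tau=1$ lifts to an $R$-automorphism
of $R[t,\theta]$.

As $a$ is nilpotent in $K_1/(a^3)$, over this ring the flow moves the
graph $\theta=h(t)$ to a graph $\theta=h_\tau(t)$. Differentiating the
latter equation along the flow gives
$$\frac{\partial h_\tau}{\partial\tau}=a\,\bigl(G(t,h_\tau)\bigr)',
\qquad
\frac{\partial^2h_\tau}{\partial\tau^2}
=a^2\Bigl(G_\theta(t,h_\tau)\,\bigl(G(t,h_\tau)\bigr)'\Bigr)'.$$
The third derivative vanishes modulo $a^3$. Thus
$$h_1\equiv h+a[G]'+\tfrac12a^2\bigl([G_\theta][G]'\bigr)'\mod a^3,$$
which proves (\ref{HJ}).
\end{proof}

\begin{nota}\label{n3}
Let $f$ be admissible, $g=f_{31}$ and $p\in\C[t]$. We have
$$h\equiv\frac gb+a\Bigl(\frac{f_{22}}{b^2}+\frac{f_{21}}{b}\Bigr)
\mod a^2.$$
Take in (\ref{HJ}) successively $G=p\theta^2$, $G=p\theta$ and
$G=ap\theta^j$ with $j=1,2,3$. We see that, without changing the
isomorphism class of $\lambda(f)$, one may add to $f$ the derivative of
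any of the following expressions:
\begin{gather}
\frac{pg^2}{a^2b^2}+\frac{pg\bigl(2f_{22}+(pg^2)'\bigr)}{ab^3}
+\frac{2pgf_{21}}{ab^2},\tag{A}\\
\frac{pg}{a^2b}+\frac{pf_{22}}{ab^2}
+\frac{p\bigl(2f_{21}+(pg)'\bigr)}{2ab},\tag{B}\\
\frac{pg^j}{ab^j}.\tag{C$_j$}
\end{gather}
We call these operations {\it moves}. None of them changes $f_{31}$.

For $c\in\C$ let $f^{(c)}_{ij}$ be the coefficients of the same class $f$
in the coordinates $(a+cb,\,b)$ of the base. Expanding in powers of $b$
we get
$$f^{(c)}_{31}=g_c:=f_{31}+2cf_{22}+c^2f_{13},$$
$$f^{(c)}_{22}=f_{22}+cf_{13},\qquad f^{(c)}_{21}=f_{21}+cf_{12},
\qquad f^{(c)}_{1j}=f_{1j}.$$
Hence neither admissibility nor the numbers $\alpha,\beta$ depend on $c$.
A move performed in the coordinates $(a+cb,\,b)$ will be called a
{\it move at $c$}. Note that for all $c,e\in\C$,
\begin{equation}\label{taylor}
g_e=g_c+2(e-c)f^{(c)}_{22}+(e-c)^2f^{(c)}_{13}.
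\end{equation}
\end{nota}

\begin{lem}\label{keep}
The moves {\rm (A)} and {\rm (C$_3$)} at any $c$ preserve admissibility
and the number $\delta$.
\end{lem}

\begin{proof}
We may assume that $c=0$. The move (A) changes $f_{12}$ by $O(t^2)$, and
it replaces $(\alpha,\beta)$ by
$$(\alpha+4p_0,\ \beta+10p_0\alpha+20p_0^2),\qquad\mbox{where}\qquad
p_0=p(0).$$
This leaves $5\alpha^2-4\beta$ unchanged. At a root of $g$ the move keeps
the value of $f_{22}$ and adds $2pg'f_{22}$ to the value of $f_{13}$. So
it creates no common root of $f_{31},f_{22},f_{13}$. The move (C$_3$)
adds to $f_{13}$ the polynomial $(pg^3)'$, which is $O(t^5)$ and vanishes
at the roots of $g$.
\end{proof}

\begin{lem}\label{key}
For every admissible $f$ there is an admissible $\tilde f\sim f$ with
$\delta(\tilde f)=\delta(f)$ and $\tilde f_{31}=t^2$.
\end{lem}

\begin{proof}
We use only the moves of Lemma \ref{keep}. In particular,
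$g_c=t^2+O(t^3)$ for all $c$ at every stage. We must achieve $g_0=t^2$.
By (\ref{taylor}), the move (A) at $c$ adds to $g_e$ the polynomial
\begin{equation}\label{effect}
2(e-c)(pg_c^2)'
+(e-c)^2\Bigl(pg_c\bigl(2f^{(c)}_{22}+(pg_c^2)'\bigr)\Bigr)',
\end{equation}
and the move (C$_3$) at $c$ adds $(e-c)^2(pg_c^3)'$.

\smallskip

{\it Step 1.} For $c=1$, $e=0$ and $p=kt^j$ with $k\in\C$, the polynomial
(\ref{effect}) equals $-2k(j+4)t^{j+3}+O(t^{j+4})$. Taking $j=0,1,2,3$ in
turn, we can arrange that
\begin{equation}\label{seven}
g_0\equiv t^2\mod t^7.
\end{equation}

{\it Step 2.} We claim that for any $c,d\in\C$ and $q\in\C[t]$ two moves
at $c$ realize the change
\begin{equation}\label{two}
g_e\longmapsto g_e+(e-c)(e-d)(qg_c^4)'\qquad\mbox{for all }e\in\C.
\end{equation}
Indeed, apply (A) with $p=\frac12(c-d)qg_c^2$. The first term of
(\ref{effect}) becomes $(e-c)(c-d)(qg_c^4)'$. The second one takes the
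form $(e-c)^2(rg_c^3)'$ with $r\in\C[t]$. The move (C$_3$) with
$p=qg_c-r$ turns it into $(e-c)^2(qg_c^4)'$, and the claim follows. Note
that (\ref{two}) changes neither $g_c$ nor $g_d$.

\smallskip

{\it Step 3.} Let $t_0\ne0$ be a root of $g_1$. By admissibility,
$g_c(t_0)$ is a nonzero polynomial in $c$. Hence we can choose $c\ne0$ so
that $g_1$ and $g_c$ have no common root other than $0$. Then $g_1^4$ and
$g_c^4$ generate the ideal $(t^8)$ of $\C[t]$. By (\ref{seven}),
$t^2-g_0$ has a primitive in this ideal. So there are $q,r\in\C[t]$ with
$$t^2-g_0=c\,(qg_1^4+rg_c^4)'.$$
Apply Step 2 to the triple $(1,c,q)$, and then to the triple $(c,1,r)$.
Both operations keep $g_1$ and $g_c$. Together they add
$c\,(qg_1^4+rg_c^4)'$ to $g_0$, which thus becomes $t^2$.
\end{proof}

Now we can establish the normal form.

\begin{prop}\label{normal}
Let $f$ be admissible, and let $\gamma^2=\delta(f)$. Then
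$f\sim f^{\gamma,\varepsilon}$ for some $\varepsilon\in\C$. In
particular, $\lambda(f)$ is trivial if $\delta(f)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{key} we may suppose that $g=f_{31}=t^2$. The substitution
$t\mapsto t+c_1a+c_2b$ keeps $f_{31},f_{22},f_{13}$. It adds
$$2c_1t+c_2f_{22}'\ \mbox{ to }\ f_{21},\qquad
c_1f_{22}'+c_2f_{13}'\ \mbox{ to }\ f_{12},$$
and it adds $c_1f_{21}'(0)+c_1^2-c_2$ to $f_{11}(0)$. So it preserves
admissibility, and a suitable choice of $c_1,c_2\in\C$ gives
$f_{21}=O(t^2)$ and $f_{11}=O(t)$.

Next we apply (B) with $(pt^2)'=-f_{21}$; here $p=O(t)$. This kills
$f_{21}$, changes $f_{12}$ by $O(t^3)$, and changes $f_{11}$ by $O(t^2)$.

Then we apply (A) with $(pt^4)'=\gamma t^3-f_{22}$. Since $f_{21}=0$,
only $f_{22}$ and $f_{13}$ are affected. We get $f_{22}=\gamma t^3$. By
Lemma \ref{keep} we now have $5\gamma^2-4\beta=\gamma^2$, that is,
$\beta=\gamma^2$.

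Finally, (C$_j$) adds to $f_{1j}$ an arbitrary multiple of $t^{2j-1}$ and
changes nothing else. Using it for $j=3,2,1$ we obtain
$$f_{13}=\gamma^2t^4,\qquad f_{12}=\varepsilon t^2-t,\qquad f_{11}=0,$$
as in (\ref{fge}). If $\gamma=0$, then the pair (\ref{standard}) is
completed by $z,u$ to a coordinate system of $A$, and so the bundle is
trivial.
\end{proof}

\begin{cor}\label{pairs}
Under the assumptions of Proposition \ref{adm} there exist
$\varepsilon\in\C$ and an automorphism of $A$ which sends $(a,b)$ to
$(x,\ y+\gamma xt+\varepsilon x^2)$.
\end{cor}

\begin{proof}
By Propositions \ref{adm} and \ref{normal} the two pairs define
isomorphic bundles over $\A^2_*$. Both have the total space
$\A^4\setminus F$, whose ring of regular functions is $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The restriction of $v$ to $L$ is not constant. Hence the plane $v=1$
in $\A^3$ meets $L$ in a finite number $r\ge1$ of points. The fiber $v=1$
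in $\A^4$ does not meet $F$, since $x=y=t=0$ on $F$. By Notation \ref{n1}
this fiber is an $\A^1$-bundle over a plane with $r$ points removed. Its
Euler characteristic is $1-r\ne1$, so it is not isomorphic to $\A^3$.

(b), (c) Now $L$ is a line in the plane $v=0$. By the
Abhyankar--Moh--Suzuki Theorem \cite{AM, Su}, every closed curve in
$\A^2$ isomorphic to $\A^1$ is a coordinate line. Hence
$C=\C[v,\tilde v,s]$ with $(v,\tilde v)=I$. After an affine change of $s$
we have $s\equiv t\bmod I$. The differentials of $v$ and $\tilde v$ at
the origin span the same space as $dx$ and $dy$.

\smallskip

{\it Case $\mu=0$.} Let $a$ be the constant multiple of $v$ with
$a_1(0)=1$. Let $b$ be the linear combination of $v$ and $\tilde v$ whose
differential at the origin is $dy$. Then (\ref{norm}) holds. By Corollary
\ref{pairs} an automorphism of $A$ sends $a$ to $x$, so $v$ is a
variable.

\smallskip

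{\it Case $\mu\ge1$.} Here (\ref{norm}) holds for suitable constant
multiples $a$ of $\tilde v$ and $b$ of $v$, and $\gamma\ne0$ exactly when
$\mu=1$. By Corollary \ref{pairs} an automorphism of $A$ sends $b$ to
$y+\gamma xt+\varepsilon x^2$. For $\mu\ge2$ this is the variable
$y+\varepsilon x^2$. For $\mu=1$ we apply in addition the automorphism
$$(x,y,z,u)\longmapsto(\rho\sigma x,\ \sigma y,\ \rho z,\
\rho^2\sigma^{-1}u),\qquad\rho,\sigma\in\C^*.$$
It multiplies $t$ by $\rho^2\sigma$, and so it yields
$\sigma(y+\gamma\rho^3\sigma\,xt+\varepsilon\rho^2\sigma\,x^2)$. We can
make $\gamma\rho^3\sigma=1$, and at the same time
$\varepsilon\rho^2\sigma=1$ if $\varepsilon\ne0$.
\end{proof}

\begin{cor}\label{examples}
Let $v=y+xQ(x,t)$. If $Q(0,0)\ne0$, then $v$ is a variable of $A$. If
$\frac{\partial Q}{\partial t}(0,0)=0$, then $v$ is an $x$-variable. In
particular:
\begin{enumerate}
\item[(a)] $v_n+cx$ is a variable for all $n\ge1$ and $c\in\C^*$;
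\item[(b)] $y+x^nt^m$ is an $x$-variable for all $n,m\ge1$ with
$(n,m)\ne(1,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is the case $\mu=0$ of Theorem \ref{main}. For the
second one, apply Corollary \ref{pairs} to $a=x$, $b=v-Q(0,0)x$, $s=t$,
where $\gamma=0$.
\end{proof}

\begin{rems}
1. The substitution $z\mapsto z-\frac12$ turns (\ref{bd}) into
$b=y+xs-\frac12x^2$, where $s=t-\frac14y$. In the coordinates $a=x$, $b$,
$s$ the class $f_0$ equals $f^{1,-1/2}(s)-\frac1{4ab}$. For this class
the proof of Proposition \ref{normal} does not need Lemma \ref{key}, and
$c_1=0$. Hence the coefficient of $s^2$ in $f_{12}$ is never changed.
Thus an automorphism of $A$ sends (\ref{bd}) to $v_1-\frac12x^2$, and
then to a constant multiple of $v_1+x^2$.

2. The trivial bundle of \cite{BP} mentioned at the beginning is
admissible up to sign, with $(\alpha,\beta)=(1,\frac54)$. So it is an
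instance of the case $\delta=0$. For $\lambda_1$ one has $\delta=1$. All
our operations preserve $\delta$, and this is why they do not reach
$v_1$. We do not claim that $\delta(f)\neq0$ makes $\lambda(f)$
non-trivial.
\end{rems}

It remains to treat the polynomials which involve $\eta$. Step 3 below is
a special case of an extension criterion of Lewis \cite{Le}, who also
completed the square as in Step 1 for $Q=q_1(\eta)t$. For general $Q$
completing the square spoils the Jacobian, and Step 2 repairs it.

\begin{proof}[Proof of Theorem \ref{type}]
Subtracting $q_0x$ from $v$, we may suppose that $q_0=0$. Let
$$B=\C[x,y,t,\eta]\subseteq A,\qquad \Delta=y\eta+t^2,\qquad
\hat v=y+x^2\phi(\eta).$$
Then $B_x=A_x$, and both $(x,v,t,\eta)$ and $(x,\hat v,t,\eta)$ are
coordinate systems of the polynomial ring $B$. In these coordinates
\begin{equation}\label{Delta}
\Delta=v\eta+t^2-x\eta Q=\hat v\eta+t^2-x^2\eta\phi(\eta).
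\end{equation}
Unless otherwise stated, the congruences below are modulo $x^3B$. Modulo
$x^3$ every element of $1+xB$ has an inverse and a square root in $1+xB$.

\smallskip

{\it Step 1.} Write $Q=q_1t+q_2x+t^2P_2+xtP_1+x^2P_0$ with $P_i\in B$.
Choose $k\in1+xB$ and $T\in t+xB$ such that
$$k^2\equiv1-x\eta P_2,\qquad
T\equiv kt-\frac{x\eta(q_1+xP_1)}{2k}.$$
Then (\ref{Delta}) gives $\Delta\equiv v\eta+T^2-x^2\eta\phi(\eta)$.
Hence for every $\ell\in1+xB$ the elements $T_1=\ell T$ and
$E_1=\ell^2\eta$ satisfy
\begin{equation}\label{scaled}
vE_1+T_1^2-x^2E_1\phi(E_1)\equiv\ell^2\Delta.
\end{equation}

{\it Step 2.} We choose $\ell$ so that $\Jac(T_1,E_1)\equiv1$, the
Jacobian being taken in $t,\eta$ over $\C[x,v]$. This congruence holds
modulo $x$. If we multiply $\ell$ by $1+x^jr$, where $j\ge1$ and
$r\in\C[v,t,\eta]$, then modulo $x^{j+1}$ the Jacobian changes by
$$x^j(3+t\partial_t+2\eta\partial_\eta)\,r.$$
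The operator in parentheses multiplies each monomial by a positive
integer, so it is bijective. We can therefore correct the Jacobian for
$j=1$ and then for $j=2$.

By Lemma \ref{lift}, after changing $T_1$ and $E_1$ modulo $x^3$ we have
$B=\C[x,v,T_1,E_1]$. Define a $\C[x]$-automorphism $\psi$ of $B$ by
$$\psi(\hat v)=v,\qquad\psi(t)=T_1,\qquad\psi(\eta)=E_1.$$
It is the identity modulo $x$. By (\ref{Delta}) and (\ref{scaled}) it
multiplies $\Delta$, modulo $x^3$, by an element of $1+xB$. The same two
properties then hold for $\psi^{-1}$.

\smallskip

{\it Step 3.} Extend $\psi$ to $B_x=A_x$. As $\Delta=x^2w$, we have
$\psi(\Delta)-\Delta\in x^3A$, and so $\psi(w)\in w+xA$. Hence
$$x\psi(z)=\psi(t)-\psi(y)\psi(w)\in t-yw+xA=xA,$$
which shows that $\psi(z)\in A$. Further,
$\psi(y)\psi(u)=\psi(w)-\psi(z)^2\in A$. Here $\psi(u)\in A_x$, while
$\psi(y)\in y+xA$ is not divisible by $x$. Thus $\psi(u)\in A$, and
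$\psi(A)\subseteq A$. The same argument applies to $\psi^{-1}$. So
$\psi^{-1}$ is a $\C[x]$-automorphism of $A$ which sends $v$ to $\hat v$.
\end{proof}

\begin{thebibliography}{EMV}

\bibitem[AM]{AM} S.~S. Abhyankar, T.~T. Moh, {\it Embeddings of the line
in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[BD]{BD} S.~M. Bhatwadekar, A.~K. Dutta, {\it On affine
fibrations}, in: Commutative algebra (Trieste, 1992), World Scientific,
1994, 1--17.

\bibitem[BP]{BP} J. Blanc, P.-M. Poloni, {\it Bivariables and
V\'en\'ereau polynomials}, Ann. Fac. Sci. Toulouse Math. (6) 31 (2022),
1391--1418.

\bibitem[Du]{Du} A. Dubouloz, {\it $\A^2$-fibrations between affine
spaces are trivial $\A^2$-bundles}, preprint, arXiv:1704.04440.

\bibitem[EMV]{EMV} A. van den Essen, S. Maubach, S. V\'en\'ereau,
{\it The special automorphism group of $R[t]/(t^m)[x_1,\dots,x_n]$ and
coordinates}, J. Pure Appl. Algebra 210 (2007), 141--146.

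\bibitem[KZ]{KZ} S. Kaliman, M. Zaidenberg, {\it V\'en\'ereau polynomials
and related fiber bundles}, J. Pure Appl. Algebra 192 (2004), 275--286.

\bibitem[Le]{Le} D. Lewis, {\it V\'en\'ereau-type polynomials as
potential counterexamples}, J. Pure Appl. Algebra 217 (2013), 946--957.

\bibitem[MJ]{MJ} L. Moser-Jauslin, {\it Automorphism groups of
Koras--Russell threefolds of the first kind}, arXiv:1003.0267.

\bibitem[OA]{OA} OpenAI, {\it A stable coordinate that is not a
coordinate in four variables}, preprint, October 2026,
github.com/openai/math.

\bibitem[Su]{Su} M. Suzuki, {\it Propri\'et\'es topologiques des
polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques
de l'espace $\C^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\bibitem[Ve]{Ve} S. V\'en\'ereau, {\it Automorphismes et variables de
l'anneau de polyn\^omes $A[y_1,\dots,y_n]$}, Th\`ese, Universit\'e
Grenoble I, 2001.

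\end{thebibliography}

\end{document}
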